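# A short proof that axisymmetric Navier–Stokes flows have no Type I singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seregin proved that an axisymmetric suitable weak solution of the Navier–Stokes equations is regular at any point where one of the scaled energies stays bounded. We give a short proof that uses only the general Caffarelli–Kohn–Nirenberg theory and the classical maximum principles. It needs no Moser or De Giorgi iteration, no Harnack inequality for singular drifts, and no Liouville theorem. It also shows that a bound on velocity and pressure along a single sequence of scales suffices.

## 1. Introduction

### The theorem

For $z=(x,t)$ let $Q(z,\rho)=B(x,\rho)\times(t-\rho^2,t]$. Write $B_\rho=B(0,\rho)$ and $Q_\rho=Q(0,\rho)$. The parabolic boundary of $Q_\rho$ is
$$\Sigma_\rho=\{(x,t):\ t\le0,\ \max(|x|,\sqrt{-t})=\rho\}.$$
Open sets and neighbourhoods are relative to $Q_1$, which includes the time $t=0$.

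A pair $(v,q)$ is a *suitable weak solution* in $Q_1$ if $v\in L^\infty_tL^2_x$, $\nabla v\in L^2$, $q\in L^{3/2}$, the equations
$$\partial_tv+v\cdot\nabla v-\Delta v+\nabla q=0,\qquad \operatorname{div}v=0$$
hold in distributions, and the local energy inequality
$$\int_{B_1}\varphi|v|^2(t)+2\int_{-1}^t\!\int_{B_1}\varphi|\nabla v|^2\le\int_{-1}^t\!\int_{B_1}\Big(|v|^2(\partial_t\varphi+\Delta\varphi)+(|v|^2+2q)\,v\cdot\nabla\varphi\Big)$$
holds for a.e. $t$ and all smooth $\varphi\ge0$ vanishing near $\Sigma_1$. The pair is *axisymmetric* if, in cylindrical coordinates $(r,\theta,x_3)$, the functions $v_r,v_\theta,v_3,q$ do not depend on $\theta$. A point $z\in Q_1$ is *regular* if $v\in L^\infty(Q(z,\rho))$ for some $\rho>0$, and *singular* otherwise.

The scale-invariant quantities are
$$A(z,\rho)=\operatorname*{ess\,sup}_{t-\rho^2<s<t}\frac1\rho\int_{B(x,\rho)}|v(\cdot,s)|^2,\qquad E(z,\rho)=\frac1\rho\int_{Q(z,\rho)}|\nabla v|^2,$$
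$$C(z,\rho)=\frac1{\rho^2}\int_{Q(z,\rho)}|v|^3,\qquad Y(z,\rho)=\frac1{\rho^2}\int_{Q(z,\rho)}\big(|v|^3+|q|^{3/2}\big).$$
We omit $z$ when $z=0$. The letter $c$ denotes absolute constants.

**Theorem.** *Let $(v,q)$ be an axisymmetric suitable weak solution in $Q_1$. The origin is regular if either*

1. $\displaystyle\min\Big\{\limsup_{\rho\to0}A(\rho),\ \limsup_{\rho\to0}E(\rho),\ \limsup_{\rho\to0}C(\rho)\Big\}<\infty$, *or*
2. $\displaystyle\liminf_{\rho\to0}Y(\rho)<\infty$.

Under hypothesis 1 this is Seregin's theorem [S20, Theorem 2.1]: an axisymmetric singularity must be of Type II. He uses circular cylinders in place of balls. This makes no difference, since the cylinder of size $\rho$ lies between $B_\rho$ and $B_{2\rho}$. As in [S20], the bound is assumed at one point only, and $v$ may have other singular points, including at times $t<0$.

### Previous results

Flows without swirl were treated by Ladyzhenskaya [La] and by Ukhovskii and Yudovich [UY]; for the local problem see Kang [K]. Blow-up under pointwise Type I bounds was excluded by Chen, Strain, Tsai and Yau [CSTY], by Koch, Nadirashvili, Seregin and Šverák [KNSS], and by Seregin and Šverák [SS].

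Seregin's proof first bounds the swirl $\Gamma=rv_\theta$ by a Moser iteration. It then passes to an ancient blow-up limit and shows that the limit has no swirl, by extending the Harnack-type theory of Nazarov and Ural'tseva [NU] to solutions with singular points. Finally it quotes the regularity of flows without swirl.

Chen, Tsai and Zhang [CTZ] and Seregin [S22] later proved decay of the oscillation of $\Gamma$ under slightly supercritical bounds. Lei and Ren [LR] obtained the one-point criterion $E(\rho)=O\big((\ln|\ln\rho|)^\mu\big)$ for a small $\mu>0$.

The most direct route to Seregin's theorem that I know in the literature combines [CTZ, Proposition 1.2] with the small-swirl criterion [LR, Proposition 17]. The first uses Moser iteration, a Nash inequality and a weak Harnack inequality. The second uses compactness and quotes the theorem for flows without swirl.

### What is new

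The proof below removes the De Giorgi–Nash–Moser analysis of $\Gamma$, which is the main work in those arguments, and uses the following observation instead.

Let $m=\lim_{\rho\to0}\|\Gamma\|_{L^\infty(Q_\rho)}$. The swirl of a blow-up limit is at most $m$ in modulus. By the weak maximum principle, *it attains the modulus $m$ on every $\Sigma_a$ that avoids the singular set of the limit*. The classical strong maximum principle therefore applies. It gives a velocity of size at least $m/r$, which has infinite energy unless $m=0$.

The whole axisymmetric argument, including the case without swirl, is in Section 3. No regularity result for axisymmetric flows is quoted.

I have not seen the criterion in hypothesis 2 stated before, although it could probably also be extracted from the estimates in [CTZ] and [LR]. The proof is qualitative and does not give their logarithmic refinements.

Several ingredients are borrowed:

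- Localizing to a region with regular boundary is a standard device [NP, S22, LR]. Constantin, Ignatova and Vicol [CIV, §2.2] use it to bound $\Gamma$ for solutions that are smooth before the final time.
- The cut-off at the axis in Lemma 1 is the one used in [S20].
- The strong maximum principle is applied to $\Gamma$ in [KNSS], under the pointwise bound $|v|\le C/r$.
- Lemma 2 localizes the classical argument for $\omega_\theta/r$ from [La, UY].

## 2. General tools

Nothing in this section involves symmetry. We quote four standard results.

**(F1) $\varepsilon$-regularity** ([CKN, Lin, LS]; in this form, [ESS, Lemma 2.2]). There is $\varepsilon_0>0$ with the following property. If $(v,q)$ is suitable in $Q(z,\rho)$ and $Y(z,\rho)<\varepsilon_0$, then for each $j\ge0$ the spatial derivative $\nabla^jv$ is continuous on $Q(z,\rho/2)$ and bounded there by $c_j\rho^{-1-j}$.

**(F2) Partial regularity** ([CKN, LS]; stated with the final time included in [LR, Theorem 4]). The singular set of a suitable weak solution in $Q_1$ has zero one-dimensional Hausdorff measure in the parabolic metric $|x-y|+|t-s|^{1/2}$.

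**(F3) Compactness** ([Lin]; this follows from the local energy inequality and the Aubin–Lions lemma). Let $(v_k,q_k)$ be suitable in $Q_2$ and bounded in $L^3(Q_2)\times L^{3/2}(Q_2)$. Then, along a subsequence, $v_k\to u$ in $L^3(Q_1)$ and $q_k\rightharpoonup p$ in $L^{3/2}(Q_1)$, where $(u,p)$ is suitable in $Q_1$.

**(F4) Strong maximum principle** [N]. Let $U$ be a connected open set. Let $f$ be a classical solution of $\partial_tf+b\cdot\nabla f=\Delta f$ in $U\times(t_1,t_2]$, with $b$ bounded and continuous. If $f$ attains its maximum at $(x_*,t_*)\in U\times(t_1,t_2]$, then $f$ is constant on $U\times(t_1,t_*]$.

We also use three well-known consequences of the pressure decay estimate; see [S06] for (a) and [RS] for (c). For completeness they are proved in Section 4.

**Proposition.** *Let $(v,q)$ be suitable in $Q_1$.*

*(a) Hypothesis 1 implies hypothesis 2.*

*(b) The regular set is open, and all spatial derivatives of $v$ are continuous on it.*

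*(c) In the setting of (F3), each regular point of $u$ has a neighbourhood on which $v_k,\nabla v_k,\nabla^2v_k$ are bounded uniformly for all large $k$.*

## 3. Proof of the theorem

Let $(v,q)$ be an axisymmetric suitable weak solution in $Q_1$. Call $a\in(0,1)$ a *good radius* for $v$ if $\Sigma_a$ contains no singular point. Partial regularity (F2) has two consequences:

- Almost every radius is good. Indeed, $\max(|x|,\sqrt{-t})$ is Lipschitz in the parabolic metric, so it maps the singular set to a null set.
- Every point off the axis is regular, since otherwise a whole circle would be singular.

Put $x^\perp=(-x_2,x_1,0)$ and $\Gamma=x^\perp\cdot v=rv_\theta$. Since $x^\perp\cdot\nabla q=0$, on the regular set we have
$$\partial_t\Gamma=x^\perp\cdot(\Delta v-v\cdot\nabla v).\tag{1}$$
In particular, $\partial_t\Gamma$ is continuous there. Off the axis, (1) says that $\Gamma$ is a classical solution of
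$$\partial_t\Gamma+b\cdot\nabla\Gamma=\Delta\Gamma,\qquad b=v+\frac2r e_r,\qquad\operatorname{div}b=0.\tag{2}$$

Both lemmas below use the function
$$F_M(s)=\sigma-\arctan\sigma,\qquad\sigma=(|s|-M)_+,\qquad M>0.$$
It is convex and $C^2$, vanishes exactly on $[-M,M]$, and satisfies $0\le F_M(s)\le|s|$.

The first lemma says that singular points do not affect the weak maximum principle for $\Gamma$.

**Lemma 1.** *If $a$ is a good radius, then $\|\Gamma\|_{L^\infty(Q_a)}\le\max_{\Sigma_a}|\Gamma|<\infty$.*

*Proof.* The function $\Gamma$ is continuous near the compact set $\Sigma_a$. Take $M>\max_{\Sigma_a}|\Gamma|$ and put $w=F_M(\Gamma)$. Then $w$ vanishes near $\Sigma_a$, and $0\le w\le r|v|$. By (2) and convexity,
$$\partial_tw+b\cdot\nabla w-\Delta w\le0\qquad\text{for }r>0.$$

Let $\eta_\varepsilon(r)\in[0,1]$ be a smooth cut-off, equal to $0$ for $r\le\varepsilon$ and to $1$ for $r\ge2\varepsilon$, with $|\nabla^j\eta_\varepsilon|\le c\varepsilon^{-j}$ for $j=1,2$. Its derivatives are supported in $T_\varepsilon=Q_a\cap\{\varepsilon\le r\le2\varepsilon\}$, which has measure at most $c\varepsilon^2$. Multiply the inequality by $\eta_\varepsilon$ and integrate by parts. For every $t\in(-a^2,0]$,
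$$\begin{aligned}
\int_{B_a}w(\cdot,t)\,\eta_\varepsilon&\le\int_{T_\varepsilon}w\,\big|\Delta\eta_\varepsilon+b\cdot\nabla\eta_\varepsilon\big|\le c\int_{T_\varepsilon}\Big(\frac{|v|}\varepsilon+|v|^2\Big)\\
&\le c\|v\|_{L^2(T_\varepsilon)}+c\|v\|_{L^2(T_\varepsilon)}^2.
\end{aligned}$$
The right side tends to $0$ as $\varepsilon\to0$. Hence $w=0$, that is, $|\Gamma|\le M$ in $Q_a\cap\{r>0\}$. ∎

**Lemma 2.** *If $\Gamma\equiv0$, then the origin is regular.*

*Proof.* Since $v_\theta=0$, the vorticity has the form $\omega=\operatorname{curl}v=\Omega\,x^\perp$ with $\Omega=\omega_\theta/r$. Off the axis, the vorticity equation reads
$$\partial_t\Omega+v\cdot\nabla\Omega-\Delta\Omega=\frac2r\partial_r\Omega.\tag{3}$$
Near a regular point of the axis, the identity $\omega_2=x_1\Omega$ gives
$$\Omega(x,t)=\int_0^1(\partial_1\omega_2)(sx_1,x_2,x_3,t)\,ds.$$
Also $\partial_t\omega=\operatorname{curl}(\Delta v-v\cdot\nabla v)$. Thus $\Omega$, its spatial derivatives and $\partial_t\Omega$ are continuous on the whole regular set.

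Fix a good radius $a$, and suppose that $\overline{Q_a}$ contains singular points. They form a compact set, so we may choose one, $(x_0,T)$, with $T$ minimal. Since $a$ is good, $|x_0|<a$ and $T>-a^2$.

Take $M>\max_{\Sigma_a}|\Omega|$ and put $w=F_M(\Omega)$, which vanishes near $\Sigma_a$. For $-a^2<t<T$, equation (3) and convexity give
$$\frac d{dt}\int_{B_a}w\,dx\le\int_{B_a}\frac2r\partial_rw\,dx=-4\pi\int_{-a}^aw(0,0,x_3,t)\,dx_3\le0.$$
So $w=0$, and hence $|\omega|\le M$, in $B_a\times(-a^2,T)$.

For each such time, the Biot–Savart field $V=\operatorname{curl}(-\Delta)^{-1}(\omega\mathbf 1_{B_a})$ satisfies $|V|\le cM$. Since $-\Delta v=\operatorname{curl}\omega$, the difference $v-V$ is harmonic in $B_a$. It is bounded in $L^2(B_a)$ uniformly in time. By the mean value property, $v$ is bounded on $B_{a'}\times(-a^2,T)$ for each $a'<a$. Thus $(x_0,T)$ is regular, a contradiction. ∎

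**Proof of the Theorem.** By part (a) of the Proposition, we may assume hypothesis 2. Choose $\lambda_k\to0$ such that $Y(2\lambda_k)$ is bounded, and set
$$v_k(x,t)=\lambda_kv(\lambda_kx,\lambda_k^2t),\qquad q_k(x,t)=\lambda_k^2q(\lambda_kx,\lambda_k^2t).$$
By (F3), a subsequence converges to a suitable weak solution $(u,p)$ in $Q_1$, which is again axisymmetric. The swirl of $v_k$ is $\Gamma_k(x,t)=\Gamma(\lambda_kx,\lambda_k^2t)$, and it converges in $L^3(Q_1)$ to $\Gamma_\infty=ru_\theta$.

By Lemma 1, the monotone limit
$$m=\lim_{\rho\downarrow0}\|\Gamma\|_{L^\infty(Q_\rho)}$$
is finite. For each $a\in(0,1]$,
$$\|\Gamma_k\|_{L^\infty(Q_a)}=\|\Gamma\|_{L^\infty(Q_{a\lambda_k})}\longrightarrow m.\tag{4}$$
Hence $|\Gamma_\infty|\le m$ almost everywhere, and by continuity at every regular point of $u$.

*Step 1: $|\Gamma_\infty|$ attains the value $m$ at a regular point.* Let $a$ be a good radius for $u$. By part (c) of the Proposition, $v_k,\nabla v_k,\nabla^2v_k$ are uniformly bounded near the compact set $\Sigma_a$ for large $k$. In particular, $a$ is a good radius for these $v_k$.

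By (1), both $\partial_t\Gamma_k$ and $\nabla\Gamma_k$ are uniformly bounded near $\Sigma_a$. So $\Gamma_k\to\Gamma_\infty$ uniformly on $\Sigma_a$, by Arzelà–Ascoli. Now (4) and Lemma 1 give
$$m=\lim_{k\to\infty}\|\Gamma_k\|_{L^\infty(Q_a)}\le\lim_{k\to\infty}\max_{\Sigma_a}|\Gamma_k|=\max_{\Sigma_a}|\Gamma_\infty|\le m.$$
Thus $|\Gamma_\infty(x_*,t_*)|=m$ at some point $(x_*,t_*)\in\Sigma_a$.

*Step 2: $m=0$.* Suppose that $m>0$. Then $x_*$ is off the axis, because $\Gamma_\infty=x^\perp\cdot u$ vanishes at regular points of the axis.

Fix $R\in(a,1)$. For small $\delta>0$, the set $U_\delta=B_R\cap\{r>\delta\}$ is connected and contains $x_*$. The drift $u+2e_r/r$ is bounded and continuous on $U_\delta\times(-R^2,0]$. By (2) for $u$, we may apply (F4) there to $\Gamma_\infty$ or $-\Gamma_\infty$. Letting $\delta\to0$ and using $t_*\ge-a^2$, we obtain
$$|u|\ge\frac{|\Gamma_\infty|}r=\frac mr\qquad\text{a.e. in }B_R\times(-R^2,-a^2).$$
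This contradicts $u\in L^2(Q_1)$, since $1/r\notin L^2(B_R)$.

*Step 3: conclusion.* We have shown that $\Gamma_\infty\equiv0$. By Lemma 2, the origin is regular for $u$. By part (c) of the Proposition, it is regular for $v_k$ when $k$ is large, and therefore for $v$. ∎

## 4. Proof of the Proposition

This section is standard and uses no symmetry. All three parts follow from one inequality: there is an absolute constant $\kappa\in(0,\frac12]$ such that, whenever $Q(z,\rho)\subset Q_1$,
$$Y(z,\kappa\rho)\le\tfrac1{16}Y(z,\rho)+c\min\big\{C(z,\rho),\ A(z,\rho)^{3/4}E(z,\rho)^{3/4}\big\}.\tag{5}$$

*Proof of (5).* By translation and scaling, take $z=0$ and $\rho=1$. At almost every time write $v=\bar v+\tilde v$, where $\bar v$ is the mean of $v$ over $B_1$. Write also $q=h+\tilde q$, where
$$\tilde q=(-\Delta)^{-1}\partial_i\partial_j(\tilde v_i\tilde v_j\mathbf 1_{B_1}).$$
The Calderón–Zygmund inequality gives $\int|\tilde q|^{3/2}\le c\int_{B_1}|\tilde v|^3$. Since $-\Delta q=\partial_i\partial_j(\tilde v_i\tilde v_j)$ in $B_1$, the function $h$ is harmonic there. Hence, for $\kappa\le\frac12$,
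$$\int_{B_\kappa}\big(|\bar v|^3+|h|^{3/2}\big)\le c\kappa^3\int_{B_1}\big(|\bar v|^3+|h|^{3/2}\big)\le c\kappa^3\int_{B_1}\big(|v|^3+|q|^{3/2}\big).$$
Integrating in time, we get
$$Y(\kappa)\le c\kappa Y(1)+c\kappa^{-2}\int_{Q_1}|\tilde v|^3.$$
The last integral is at most $8C(1)$. It is also at most $cA(1)^{3/4}E(1)^{3/4}$, by Hölder's inequality in time and the Sobolev–Poincaré bound
$$\|\tilde v\|_{L^3(B_1)}^3\le\|\tilde v\|_{L^2(B_1)}^{3/2}\|\tilde v\|_{L^6(B_1)}^{3/2}\le c\|v\|_{L^2(B_1)}^{3/2}\|\nabla v\|_{L^2(B_1)}^{3/2}.$$
Fixing $\kappa$ with $c\kappa\le\frac1{16}$ proves (5).

*Proof of (a).* Suppose that one of $A,E,C$ is at most $K$ for all small $\rho$. The local energy inequality gives $A(\rho)+E(\rho)\le c(1+Y(2\rho))$. So in each of the three cases, the minimum in (5) at $z=0$ is at most $c_K(1+Y(2\rho))^{3/4}$. Using $Y(\rho)\le4Y(2\rho)$ and Young's inequality, we find for small $\rho$ that
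$$Y(\kappa\rho)\le\tfrac12Y(2\rho)+c_K'.$$
Thus $Y$ is bounded along a geometric sequence of radii with ratio $\kappa/2$.

*An observation for (b) and (c).* Let $(v_k,q_k)$ be suitable in $Q_1$, and write $Y_k$ for the corresponding quantity $Y$. Suppose that $Y_k(1)\le L$, that $v_k\to u$ in $L^3(Q_1)$, and that $|u|\le M$ on $Q(z,\rho_0)\subset Q_1$. By (5), the numbers $y_j=\limsup_kY_k(z,\kappa^j\rho_0)$ satisfy
$$y_0\le L\rho_0^{-2},\qquad y_{j+1}\le\tfrac1{16}y_j+cM^3(\kappa^j\rho_0)^3.$$
Hence there is $\rho\in(0,\rho_0]$, depending only on $L$, $M$ and $\rho_0$, such that
$$Y_k(z,\rho)<\varepsilon_0\qquad\text{for all large }k.\tag{6}$$
For $z=(x,t)$ put $z^\delta=(x,\min\{t+\delta,0\})$. If $0<\delta<\rho^2/4$, then $Q(z^\delta,\rho/2)$ is a neighbourhood of $z$ in $Q_1$.

*Proof of (b).* Let $z$ be regular for $v$. Applying (6) to the constant sequence gives $Y(z,\rho)<\varepsilon_0$ for some $\rho$. By continuity of the integral, $Y(z^\delta,\rho)<\varepsilon_0$ for small $\delta>0$. Now apply (F1) at $z^\delta$.

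*Proof of (c).* Let $z$ be regular for $u$. By (b), there are $M$ and $\rho_0$ such that $|u|\le M$ on $Q(z^\delta,\rho_0)\subset Q_1$ for all small $\delta$. So (6) holds at each such $z^\delta$, with $\rho$ independent of $\delta$. Fix one such $\delta\in(0,\rho^2/4)$ and apply (F1) to $v_k$ at $z^\delta$. ∎
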